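\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{A Short Proof of the Rate of Convergence to Stationarity\\ for Reflected Brownian Motion}
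\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanchet and Chen on the convergence to stationarity of reflected Brownian motion (RBM) in dimension $d$. Comparing the RBM with a convex combination of two explicit paths shows that a weighted distance between coupled copies contracts in a single time step. The argument uses no stochastic calculus and does not count visits to the boundary. It yields the Blanchet--Chen bound with its original constants, and it reduces their relaxation time from $O(d^4(\log d)^3)$ to the optimal order $O(\log d)$.
\end{abstract}

\section{Introduction}

The reflected Brownian motion (RBM) of Harrison and Reiman \cite{HR} is the heavy-traffic limit of open single-class queueing networks \cite{Reiman,HW}. Its stationary distribution is rarely explicit and is often estimated by simulation, so one wants to know how quickly a large network forgets its initial state. Blanchet and Chen \cite{BC} gave the first answer that is explicit in the dimension $d$. Under uniform assumptions on the routing, the drift and the variances, they proved exponential convergence in Wasserstein distance at a rate of order $1/(d^4\log d)$.

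In this paper we prove their theorem by a comparison argument. The RBM is the smallest element of a convex set of paths. Testing it against one convex combination of such paths shows directly that two copies driven by the same noise approach each other. The only probabilistic estimate needed for the rate is a bound on the maximum of Brownian motion over a fixed interval.

The closest works are \cite{BC} and the paper of Banerjee and Budhiraja \cite{BB}, which covers general parameters and already attains the rate $1/\log d$ that we obtain here. Both count the rounds in which every coordinate visits zero, and show through products of substochastic matrices that these rounds contract the coupling. Both then estimate the number of rounds by means of a dominating RBM, a Lyapunov function for its return times, and a decomposition into trials or excursions. The derivative method of \cite{BCGS} leads to the same matrix products, and the local bounds of \cite{BBr} also rest on visits to zero. Our proof needs none of these steps.

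Several of our tools are classical. The minimality of the regulator, and the convexity that follows from it, are standard facts about the reflection map; see \cite{Reiman}, \cite{CM} and \cite[Section 14.2]{Whitt}. Comparing paths after multiplication by the inverse of the reflection matrix goes back to \cite{HW,KW}, and the backward construction of the stationary law goes back to Loynes \cite{Loynes}. Combining drift and contraction in one weighted distance is a known device \cite{Steinsaltz,HMS}, which Qu, Blanchet and Glynn \cite{QBG} apply to one-dimensional RBM and to tandem fluid networks. What we believe to be new is the use of convexity to produce the contraction, in inequality (\ref{eq:gap}) below.

Section \ref{sec:main} states the result and outlines the proof. Its three steps occupy Sections \ref{sec:step1} to \ref{sec:step3}, and Section \ref{sec:final} discusses sharpness.

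\section{Notation, Assumptions and Main Result}\label{sec:main}

\subsection{Notation}

Vectors are columns and are set in boldface, and $\one=(1,\dots,1)^T$. Inequalities between vectors or matrices hold entry by entry. We write $\|\cdot\|_\infty$ and $\|\cdot\|_1$ for the usual norms, $x^+=\max(x,0)$, and $\overset{D}{=}$ for equality in law. Throughout, $d\ge2$.

\subsection{Definition of RBM, and Assumptions}

Let $Q$ be a $d\times d$ substochastic matrix with zero diagonal and spectral radius less than one, and let $R=I-Q^T$. Let $\bX(t)=\bmu t+\bxi(t)$, where $\bxi=C\bB$ and $\bB$ is a standard $d$-dimensional Brownian motion. Write $\sigma_i^2=(CC^T)_{ii}$ and $\sigma^2=\max_i\sigma_i^2$.

\medskip
\textbf{Skorokhod Problem:} \textit{Given $\by\in\mathbb{R}^d_+$, find continuous paths $\bY$ and $\bL$ with}
\[
\bY(t)=\by+\bX(t)+R\bL(t)\ge\zero,\qquad \bL(0)=\zero,
\]
\textit{such that each $L_i$ is non-decreasing and is constant on every interval where $Y_i>0$.}
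\medskip

By \cite{HR}, this problem has exactly one solution for each continuous input, and the solution on $[0,t]$ is a continuous function of $\by$ and of the input on $[0,t]$. This is the only fact about reflection that we quote. The solution $\bY(t)=\bY(t;\by)$ is the RBM. By uniqueness, it can be restarted at any time from its current position, with the later increments of $\bX$ as input.

The assumptions are those of \cite{BC}. The constants $\beta_0\in(0,1)$ and $\kappa_0,\delta_0,b_0>0$ do not depend on $d$.

\medskip
\textbf{A1) Uniform contraction:} $\|\one^TQ^n\|_\infty\le\kappa_0(1-\beta_0)^n$ for all $n\ge0$.

\textbf{A2) Uniform stability:} $R^{-1}\bmu<-\delta_0\one$.

\textbf{A3) Uniform marginal variability:} $b_0^{-1}\le\sigma_i^2\le b_0$ for all $i$.
\medskip

Put $b_1=\kappa_0/\beta_0$ and $\delta=\delta_0/b_1$. Since $R^{-1}=\sum_{n\ge0}(Q^T)^n\ge I$, A1) and A2) give
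\begin{equation}\label{eq:basic}
\one\le\bv:=R^{-1}\one\le b_1\one,\qquad R^{-1}(\bmu+\delta\one)\le\zero .
\end{equation}
We fix a time step $h$ and a height $K$, both of order $\log d$:
\[
h=\frac{128\,\sigma^2\log(4d)}{\delta^2},\qquad K=\delta h .
\]

\subsection{The Main Result: Statement}

For random vectors $\bU$ and $\bU'$, let $d_W(\bU,\bU')=\sup_f|Ef(\bU)-Ef(\bU')|$, where $f$ ranges over the functions that are $1$-Lipschitz for $\|\cdot\|_\infty$. Let $\bY(\infty)$ have the stationary distribution of the RBM, whose existence and uniqueness are recovered in the proof. As in \cite{BC}, the relaxation time is the first $t$ at which $d_W(\bY(t),\bY(\infty))\le\frac12d_W(\bY(0),\bY(\infty))$.

\begin{thm}\label{thm:main}
Assume A1) to A3), let $\bY(0)=\by\in\mathbb{R}^d_+$, and put $\delta_1=\delta/2=\delta_0\beta_0/(2\kappa_0)$.

(a) For all $t\ge0$ and $0\le\lambda\le1/(2h)$,
\begin{equation}\label{eq:main}
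d_W(\bY(t),\bY(\infty))\le4b_1e^{-\lambda t}\left(\|\by\|_\infty e^{\lambda\|\by\|_\infty/\delta_1}+2K\right).
\end{equation}

(b) Let $\beta\in(0,1]$, $\zeta_0=\delta_1\beta^2/(2\sigma^2)$ and $\zeta_1=\delta_1^2\beta^2/(16\sigma^2)$. For $d\ge\max(50,2/\sqrt{\beta_0})$ and all $t\ge0$,
\[
d_W(\bY(t),\bY(\infty))\le3d^2\exp\left(-\frac{\zeta_1t}{d^4\log d}\right)
\left(\kappa_0\|\by\|_1\exp\left(\frac{\zeta_0\|\by\|_\infty}{d^3\log d}\right)+\frac{\kappa_0}{\delta_0\beta_0}b_0b_1\right).
\]

(c) The relaxation time is at most $6\|\by\|_\infty/\delta+300\,b_1h$. In particular, it is $O(\log d)$ when $\|\by\|_1=O(1)$.
\end{thm}

\textbf{Remark:} Parts (b) and (c) contain Theorem 1 of \cite{BC}. There $\beta$ must be less than $\min(\beta_0,1/3)/3$ and satisfy a Gaussian tail condition, and the relaxation time is $O(d^4(\log d)^3)$.

\subsection{The Main Result: Strategy of the Proof}

As in \cite{BC}, we drive the processes $\bY(\cdot;\by)$ with the same input for all $\by$.

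\textbf{Step 1:} We bound the height of the process, and the gap between two copies, path by path. To cover an initial gap $a$, we mix into one copy a fraction $a/K$ of a path that starts $K$ higher than both. The drift removes this extra height within time $h$, so the gap shrinks if the copies started low and the noise is moderate.

\textbf{Step 2:} Over a step of length $h$, up to the effect of the noise, either the height falls or the gap shrinks. Hence the product $\text{gap}\times\exp(\text{height}/K)$ contracts in mean, wherever the copies start.

\textbf{Step 3:} We start the process further and further in the past and sum a geometric series.

\section{Step 1: Pathwise Bounds for the Coupled Processes}\label{sec:step1}

Write $\bx\preceq\bz$ if $R^{-1}\bx\le R^{-1}\bz$. Since $R^{-1}\ge0$, this holds whenever $\bx\le\bz$. The matching norm is
\[
\|\bx\|_*=\min\{a\ge0:-a\one\preceq\bx\preceq a\one\}=\max_i|(R^{-1}\bx)_i|/v_i .
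\]
It satisfies
\begin{equation}\label{eq:norm}
\|\bx\|_*\le\|\bx\|_\infty\le2b_1\|\bx\|_*,\qquad
\|\by-\bz\|_*\le\max(\|\by\|_*,\|\bz\|_*)\quad\text{for }\by,\bz\in\mathbb{R}^d_+ .
\end{equation}
The middle inequality follows from $\bx=R^{-1}\bx-Q^TR^{-1}\bx$ and $Q^T\bv\le\bv\le b_1\one$. The other two are immediate from the definition.

Call a continuous path $\bV:[0,t]\to\mathbb{R}^d_+$ a \emph{supersolution} if $R^{-1}(\bV-\bX)$ is non-decreasing. Each path $\bY(\cdot;\bz)+a\one$ with $a\ge0$ is a supersolution, and \emph{convex combinations of supersolutions are supersolutions}. The next lemma is the classical minimality property. We include its proof at the end of the section.

\begin{lemma}\label{lem:comp}
If $\bV$ is a supersolution on $[0,t]$ and $\by\preceq\bV(0)$, then $\bY(s;\by)\preceq\bV(s)$ for $0\le s\le t$. In particular, $\by\preceq\bz$ implies $\bY(t;\by)\preceq\bY(t;\bz)$.
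\end{lemma}

Let $M(t)=\max_{0\le s\le t}\|\bxi(s)\|_\infty$.

\begin{lemma}\label{lem:path}
Let $t>0$ and $\by,\bz\in\mathbb{R}^d_+$. Put $a=\|\by-\bz\|_*$ and $r=\max(\|\by\|_*,\|\bz\|_*)$. Then
\begin{align}
\|\bY(t;\by)\|_*&\le(\|\by\|_*-\delta t)^++2M(t),\label{eq:height}\\
\|\bY(t;\by)-\bY(t;\bz)\|_*&\le a\min\left(1,\frac{r+2M(t)}{\delta t}\right).\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:path}]
For $c\ge\delta t$, let
\[
\bV_c(s)=\bxi(s)+(c+M(t)-\delta s)\one,\qquad0\le s\le t.
\]
This path is non-negative, and $\bV_c(s)-\bX(s)=(c+M(t))\one-(\bmu+\delta\one)s$. So it is a supersolution by (\ref{eq:basic}). Moreover,
\[
\bV_c(0)\ge c\one,\qquad\bV_c(t)\le(c-\delta t+2M(t))\one .
\]
Lemma \ref{lem:comp} with $c=\max(\|\by\|_*,\delta t)$ gives (\ref{eq:height}).

For (\ref{eq:gap}), it suffices by symmetry to bound $\bY(t;\by)-\bY(t;\bz)$ from above in the order $\preceq$. The supersolution $\bY(\cdot;\bz)+a\one$ gives the bound $a\one$, which settles the case $r\ge\delta t$. If $r<\delta t$, then $\varepsilon=a/(\delta t)<1$ by (\ref{eq:norm}), so
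\[
\bV=(1-\varepsilon)\bY(\cdot;\bz)+\varepsilon\bV_{r+\delta t}
\]
is a supersolution. Since $r\one\succeq\bz$,
\[
\bV(0)\succeq(1-\varepsilon)\bz+\varepsilon r\one+a\one\succeq\bz+a\one\succeq\by .
\]
Lemma \ref{lem:comp} now gives $\bY(t;\by)\preceq\bV(t)\le\bY(t;\bz)+\varepsilon(r+2M(t))\one$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $\bG=R^{-1}(\bY-\bV)$. Then $\bG(0)\le\zero$ and $\bG-\bL$ is non-increasing. Suppose that $m=\max_{i,s}G_i(s)/v_i$ is positive. Let $s>0$ be the first time at which it is attained, say by coordinate $i$. If $Y_i(s)>0$, then $L_i$ is constant just before $s$, so $G_i$ is non-increasing there and $m$ is attained earlier. Hence $Y_i(s)=0$, and
\[
0\ge Y_i(s)-V_i(s)=G_i(s)-(Q^T\bG(s))_i\ge m\left(v_i-(Q^T\bv)_i\right)=m,
\]
a contradiction.
\end{proof}

\section{Step 2: Contraction of a Weighted Distance}\label{sec:step2}

For $\by,\bz\in\mathbb{R}^d_+$, define
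\[
D(\by,\bz)=\|\by-\bz\|_*\exp\left(\max(\|\by\|_*,\|\bz\|_*)/K\right).
\]
We do not need $D$ to satisfy the triangle inequality. The goal of this section is the following estimate.

\begin{proposition}\label{prop:contr}
For $\by,\bz\in\mathbb{R}^d_+$, $t\ge0$ and $n=\lfloor t/h\rfloor$,
\[
E\|\bY(t;\by)-\bY(t;\bz)\|_*\le e^{-n/2}D(\by,\bz).
\]
\end{proposition}

Write $M=M(h)$. The step $h$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:gauss}
$Ee^{4M/K}\le e^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
Let $a$ and $r$ be as in Lemma \ref{lem:path}, and let $a'$ and $r'$ be the same quantities for the pair $\bY(h;\by),\bY(h;\bz)$. Apply that lemma at time $h$, recalling that $\delta h=K$ and using $x\le e^{x-1}$:
\[
\begin{array}{lll}
\text{if }r\ge K:\quad&a'\le a,&r'\le r-K+2M;\\[3pt]
\text{if }r<K:&a'\le a\,e^{(r+2M)/K-1},\quad&r'\le2M.
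\end{array}
\]
In both cases $a'e^{r'/K}\le e^{4M/K-1}ae^{r/K}$. By Lemma \ref{lem:gauss},
\[
ED(\bY(h;\by),\bY(h;\bz))\le e^{-1/2}D(\by,\bz).
\]
The increments of $\bX$ are stationary and independent, so we may iterate this up to time $nh$. Finally, $D$ dominates the gap, and by (\ref{eq:gap}) the gap does not grow between times $nh$ and $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
The variable $M$ is the largest of the $2d$ variables $\max_{s\le h}(\pm\xi_i(s))$. By the reflection principle, each of these has the law of the corresponding $|\xi_i(h)|$. Thus $Ee^{\theta M}\le4d\,e^{\theta^2\sigma^2h/2}$ for $\theta\ge0$. With $p=4\log(4d)\ge1$, Jensen's inequality gives
\[
\log Ee^{4M/K}\le\frac1p\log Ee^{4pM/K}\le\frac{\log(4d)}{p}+\frac{8p\sigma^2}{\delta^2h}=\frac14+\frac14 .
\]
\end{proof}

\section{Step 3: Concluding the Proof of Theorem \ref{thm:main}}\label{sec:step3}

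\subsection{The Convergence Bounds}

Extend $\bB$ to a two-sided Brownian motion. For $s,u\ge0$, let $\bZ_s(u)$ be the position at time $-s$ of the solution started from $\zero$ at time $-s-u$, and write $\bZ=\bZ_0$. Then $\bZ_s(u)\overset{D}{=}\bY(u;\zero)$. The points $\bZ(s+u)$ and $\bZ(s)$ are obtained by running the RBM over $[-s,0]$ from $\bZ_s(u)$ and from $\zero$, and the increments of $\bX$ on that interval are independent of $\bZ_s(u)$.

By Lemma \ref{lem:comp}, $\bZ$ is therefore non-decreasing for $\preceq$. By (\ref{eq:height}),
\[
D(\bY(h;\zero),\zero)\le2Me^{2M/K}\le Ke^{4M/K-1}.
\]
So Proposition \ref{prop:contr} and Lemma \ref{lem:gauss} give
\[
E\|\bZ(s+h)-\bZ(s)\|_*\le Ke^{-(\lfloor s/h\rfloor+1)/2}.
\]
Sum this over $s=t,t+h,\dots$ and use $\sum_{k\ge1}e^{-k/2}<2$. It follows that $\bZ$ has an almost surely finite limit $\bZ(\infty)$, and that
\begin{equation}\label{eq:back}
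E\|\bZ(\infty)-\bZ(t)\|_*\le2Ke^{-n/2},\qquad n=\lfloor t/h\rfloor .
\end{equation}
Letting $s\to\infty$ in $\bY(t;\bZ(s))\overset{D}{=}\bZ(s+t)$ shows that the law of $\bZ(\infty)$ is stationary. It is the only stationary law, because $\bY(t;\by)$ converges to it for every $\by$, by Proposition \ref{prop:contr} and (\ref{eq:back}). We take $\bY(\infty)=\bZ(\infty)$, which is independent of $(\bX(t):t\ge0)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
By (\ref{eq:norm}), $d_W(\bU,\bU')\le2b_1E\|\bU-\bU'\|_*$ under any coupling. Compare $\bY(t;\by)$ with $\bY(t;\zero)$ using (\ref{eq:gap}) and Proposition \ref{prop:contr}, and compare $\bZ(t)\overset{D}{=}\bY(t;\zero)$ with $\bY(\infty)$ using (\ref{eq:back}). This gives
\[
d_W(\bY(t),\bY(\infty))\le2b_1\left(\|\by\|_\infty\min\left(1,e^{\|\by\|_\infty/K-n/2}\right)+2Ke^{-n/2}\right).
\]
Let $\alpha=2h\lambda\in[0,1]$. Then $\min(1,e^x)\le e^{\alpha x}$ for all $x$, while $\alpha/K=\lambda/\delta_1$ and $e^{-n/2}\le e^{-\alpha n/2}\le2e^{-\lambda t}$. These facts yield (\ref{eq:main}).
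\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Take $\lambda=\zeta_1/(d^4\log d)$ in (\ref{eq:main}). This is allowed, since $2h\lambda=4\beta^2\log(4d)/(d^4\log d)\le1$. For $d\ge\max(50,2/\sqrt{\beta_0})$ we have
\[
\frac{\lambda}{\delta_1}=\frac{\zeta_0}{8d^4\log d}\le\frac{\zeta_0}{d^3\log d},\qquad
4b_1\le3d^2\kappa_0,\qquad
8b_1K\le1024\log(4d)\frac{b_0b_1^2}{\delta_0}\le3d^2\frac{\kappa_0}{\delta_0\beta_0}b_0b_1 .
\]
Together with $\|\by\|_\infty\le\|\by\|_1$, these give the stated bound.
\end{proof}

\subsection{The Relaxation Time}

Assumptions A1) to A3) allow $d_W(\by,\bY(\infty))$ to be arbitrarily small, so part (c) calls for a bound relative to this quantity. Let $N=\|\bY(\infty)\|_*$. We use the following lemma, whose proof adapts the usual first-passage argument for the supremum of a L\'evy process.

\begin{lemma}\label{lem:tail}
$P(N>x+\ell)\le P(N>x)P(N>\ell)$ for all $x,\ell\ge0$.
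\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Put $r=\|\by\|_*$, $\ell=r+48b_1K$ and $\Delta=E\|\bY(\infty)-\by\|_*$. The test function $f(\bx)=\|\bx-\by\|_\infty$ shows that $\Delta\le d_W(\by,\bY(\infty))$.

On $\{N\le3\ell\}$, apply Proposition \ref{prop:contr} conditionally on $\bY(\infty)$. On $\{N>3\ell\}$, (\ref{eq:gap}) and (\ref{eq:norm}) bound the gap by $N\le3(N-r-\ell)$. Thus
\[
E\|\bY(t;\by)-\bY(t;\bY(\infty))\|_*\le e^{3\ell/K-n/2}\Delta+3E(N-r-\ell)^+ .
\]
For $t\ge6r/\delta+300b_1h$, the first term is at most $e^{1/2-6b_1}\Delta\le\Delta/(8b_1)$. For the second, integrate Lemma \ref{lem:tail} over $x\ge r$, and use $EN\le2K$, which is (\ref{eq:back}) at $t=0$:
\[
3E(N-r-\ell)^+\le3P(N>\ell)E(N-r)^+\le\frac{6K}{\ell}\Delta\le\frac{\Delta}{8b_1}.
\]
Since $\bY(t;\bY(\infty))\overset{D}{=}\bY(\infty)$, multiplying by $2b_1$ gives $d_W(\bY(t),\bY(\infty))\le\Delta/2$.
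\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
The process $N(s)=\|\bZ(s)\|_*$ increases from $0$ to $N$ and is adapted to the reversed Brownian motion $s\mapsto\bB(0)-\bB(-s)$. By (\ref{eq:gap}),
\[
N(s+u)\le N(s)+\|\bZ_s(u)\|_* .
\]
By (\ref{eq:height}), the last term is at most twice the oscillation of $\bxi$ on $[-s-u,-s]$, so $N(\cdot)$ is continuous. The stopping time $\tau=\inf\{s:N(s)>x\}$ is finite exactly when $N>x$. In that case $N(\tau)=x$, and hence $N\le x+\sup_u\|\bZ_\tau(u)\|_*$. By the strong Markov property of the reversed Brownian motion, this supremum has the law of $N$ conditionally on $\tau<\infty$.
\end{proof}

\section{Conclusions and Final Remarks}\label{sec:final}

The order $\log d$ in Theorem \ref{thm:main} (c) cannot be lowered. Take $Q=0$, $C=I$, $\bmu=-\one$ and $\by=\zero$. The coordinates of $\bY(\infty)$ are independent exponential variables with mean $1/2$, so
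\[
d_W(\zero,\bY(\infty))=E\|\bY(\infty)\|_\infty\ge\tfrac12\log d .
\]
On the other hand, (\ref{eq:height}) and the moment bound in the proof of Lemma \ref{lem:gauss} give $E\|\bY(t)\|_\infty\le2\sqrt{2t\log(4d)}$. Testing with $f=\|\cdot\|_\infty$ shows that the distance cannot be halved before time $(\log d)^2/(128\log(4d))$.

Banerjee and Budhiraja \cite{BB} use a different relaxation time, namely the time at which the Wasserstein distance built on $\|\cdot\|_1$ falls below $1/2$. Our couplings bound that distance by $d$ times the right side of (\ref{eq:main}). With $\lambda=1/(2h)$, this recovers their estimate $O((\log d)^2)$ under A1) to A3), but does not improve it. An improvement would follow from an exponential rate independent of $d$, with a prefactor polynomial in $d$. Our argument does not give such a rate, because one step must absorb the largest of $d$ Brownian fluctuations.

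\end{document}
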